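# The Lê numbers of $D(q,p)$ singularities from one Bézout identity

Claude

*Autonomous unpublished manuscript*

## Introduction

The $D(q,p)$ singularities, of which the Whitney umbrella is the first, are among the local models in the theory of non-isolated singularities developed by Siersma and Pellikaan ([14], [13]). Gaffney showed that the Milnor fiber of such a germ is a sphere up to homotopy, and that its Lê numbers are $\lambda^{q-i}=2^i\binom pi$ ([6], Theorem 1.6 and Corollary 1.7). These numbers enter the computations of Euler obstructions in [6] and [3].

The only earlier proof of the formula that we know is the one in [6]. It finds a reduction of the Jacobian ideal and determines the components of the exceptional divisor of the Jacobian blow-up. It then identifies the moving Lê cycles as polar varieties and counts points on an incidence variety for each cycle.

This note gives a proof that needs none of those steps and never identifies a Lê cycle. A change of coordinates makes the equations of the generic polar varieties bihomogeneous. We can then give one group of variables an arbitrary weight $m$, and Bézout's theorem yields
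$$\sum_i (m/2)^i\,\lambda^{q-i}=(m+1)^p .$$
Comparing coefficients gives all the Lê numbers, for all $q$, $p$ and ambient dimensions at once.

Several ingredients come from earlier work. The row reduction that opens the proof of Lemma 1.2 is in [6], as are the bidegrees $(1,1)$ and $(0,2)$. Adding up degrees along a chain of residual intersections is the method of Stückrad and Vogel [15]. For homogeneous germs, the case $m=1$ of the identity is an instance of Massey's Plücker formula ([9], Chapter 4), which has a weighted version in [1]. Finite pull-backs of Lê and Segre cycles are studied in [8], and our weighted degree is a specialization of the multidegree ([10], Chapter 8). What we add is the change of coordinates, and the observation that varying the weight then turns one linear relation into enough relations to determine every Lê number.

## 1. The Milnor fiber and a generating function for the Lê numbers

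Fix integers $p\ge1$, $q\ge p(p+1)/2$ and $k\ge0$, and put $n=q+p+k$. Use coordinates $(x,y,z)$ on $\mathbf C^n=\mathbf C^q\times\mathbf C^p\times\mathbf C^k$. Let $X$ be the symmetric $p\times p$ matrix whose entries on and above the diagonal are the first $p(p+1)/2$ coordinates of $x$. A germ has type $D(q,p)$ if in suitable coordinates it is
$$f=y^tXy+z_1^2+\dots+z_k^2 .$$
Up to constant factors, the non-zero partial derivatives of $f$ are the entries of $Xy$, the entries of $z$, and all the quadratic monomials in $y$. The singular set is therefore $S=\{y=z=0\}$. We write $c=p+k=n-q$ for its codimension.

We first record the homotopy type of the Milnor fiber, although the computation of the Lê numbers does not use it. The argument is that of [6], which follows [2] (see also [4]), with the homotopy made explicit.

**Theorem (1.1)** *The Milnor fiber of a germ of type $D(q,p)$ on $\mathbf C^n$ is homotopy equivalent to the sphere of dimension $n+p-q-1$.*

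**Proof.** If $k=0$, then $f$ is homogeneous, so its Milnor fiber is diffeomorphic to $M=f^{-1}(1)$ ([11], Lemma 9.4). The projection $y:M\to\mathbf C^p\setminus 0$ has a continuous section, given by $X=\bar y\bar y^t/|y|^4$ with the other coordinates of $x$ equal to zero. Since $f$ is linear in $x$, moving $x$ along straight lines gives a deformation retraction of $M$ onto this section. So $M$ has the homotopy type of the sphere of dimension $2p-1$. Adding the square of a new variable suspends the Milnor fiber [12], and $2p-1+k=n+p-q-1$. ∎

We next recall the definition of the generic Lê numbers ([9]; [7], Section 2). Let $g_1,\dots,g_n$ be generic linear combinations of the partial derivatives of $f$. Starting from $\Gamma_0=[\mathbf C^n]$, define cycles of codimension $j$ by
$$\Gamma_{j-1}\cdot V(g_j)=\Gamma_j+\Lambda_j .$$
Here the Lê cycle $\Lambda_j$ consists of the components contained in $S$, and the polar cycle $\Gamma_j$ consists of the others, all taken with their multiplicities. Each intersection is proper, because no component of $\Gamma_{j-1}$ lies in $S$ and $g_j$ is generic. The Lê numbers are
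$$\lambda^{n-j}(f)=\operatorname{mult}_0\Lambda_j .$$

This agrees with the description in [6] by the blow-up of the Jacobian ideal. There $V(g_j)$ pulls back to the exceptional divisor plus a generic hyperplane section, and the projection formula gives the recursion above.

Although each partial derivative of $y^tXy$ is bihomogeneous in $(x,y)$, a generic combination of them is not. The first lemma removes this difficulty.

**Lemma (1.2)** *There is a polynomial change of coordinates on $\mathbf C^n$, leaving $y$ unchanged and restricting to the identity on $S$, after which the functions $g_j$ satisfy*
$$(g_1,\dots,g_c)=(Xy,z),\qquad g_{c+i}\equiv Q_i(y)\ \bmod (Xy,z)\quad(1\le i\le p),$$
*where $Q_1,\dots,Q_p$ are quadratic forms whose only common zero is $y=0$.*

**Proof.** Note that $c+p\le n$. Write $g_j=\ell_j+r_j(y)$, where $\ell_j$ is a generic linear combination of the $c$ entries of $Xy$ and $z$, and $r_j$ is a generic quadratic form. Then $\ell_1,\dots,\ell_c$ are a basis for the span of those entries. Row reduction therefore turns $g_1,\dots,g_c$ into the entries of
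$$Xy+u(y),\qquad z+v(y),$$
where $u$ and $v$ are vectors of quadratic forms.

Subtracting a linear combination of $g_1,\dots,g_c$ from $g_{c+i}$ removes $\ell_{c+i}$ and leaves a quadratic form $Q_i(y)$. The differences $Q_i-r_{c+i}$ do not depend on $r_{c+1},\dots,r_{c+p}$. So $Q_1,\dots,Q_p$ are $p$ generic quadratic forms in $p$ variables, and their only common zero is $0$.

It remains to absorb $u$ and $v$. Write $u_\alpha=\sum_{\beta,\gamma}u_{\alpha\beta\gamma}y_\beta y_\gamma$ with $u_{\alpha\beta\gamma}=u_{\alpha\gamma\beta}$. As in the formula for the Christoffel symbols, put
$$A_{\alpha\beta}(y)=\sum_\gamma\,(u_{\alpha\beta\gamma}+u_{\beta\alpha\gamma}-u_{\gamma\alpha\beta})\,y_\gamma .$$
The matrix $A(y)$ is symmetric. In $\sum_\beta A_{\alpha\beta}y_\beta$ the second and third terms cancel on exchanging $\beta$ and $\gamma$, so $A(y)y=u(y)$. Thus $Xy+u(y)=(X+A(y))y$. Take $X+A(y)$ and $z+v(y)$ as the new $X$ and $z$, and keep the other coordinates. ∎

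Call a pure-dimensional cycle $Z$ on $\mathbf C^q\times\mathbf C^p$ *bihomogeneous* if each of its components is stable under scaling $x$ and $y$ separately. For an integer $m\ge1$, consider the finite flat map
$$\phi(x,y)=(x_1^m,\dots,x_q^m,y).$$
If $Z$ is bihomogeneous, the components of the pull-back $\phi^*Z$ are cones, and we set
$$\deg_m Z=\deg\phi^*Z .$$
The degree of a cone means the degree of its projective closure, which is also its multiplicity at $0$. The function $\deg_m$ is additive, and takes the value $1$ on the whole space.

**Lemma (1.3)** *Let $Z$ be a bihomogeneous cycle.*

(a) *If $h$ is a bihomogeneous polynomial of bidegree $(a,b)$ in $(x,y)$ that vanishes identically on no component of $Z$, then $Z\cdot V(h)$ is bihomogeneous and*
$$\deg_m(Z\cdot V(h))=(am+b)\deg_mZ .$$

(b) *If $Z$ lies in $\mathbf C^q\times0$ and has dimension $q-i$, then $\deg_mZ=m^i\operatorname{mult}_0Z$.*

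**Proof.** (a) The group of scalings is connected, so it preserves each component of the intersection. Flat pull-back commutes with proper intersection by a divisor ([5], §1.7), that is, $\phi^*(Z\cdot V(h))=\phi^*Z\cdot V(h\circ\phi)$. Since $h\circ\phi$ is homogeneous of degree $am+b$, the formula is Bézout's theorem.

(b) The restriction of $\phi$ to $\mathbf C^q\times 0$ extends to the finite flat map
$$\psi:\mathbf P^q\to\mathbf P^q,\qquad [x_0:\dots:x_q]\mapsto[x_0^m:\dots:x_q^m],$$
which pulls the hyperplane class $H$ back to $mH$. The closure $\bar Z$ has class $(\operatorname{mult}_0Z)H^i$, so $\psi^*\bar Z$ has degree $m^i\operatorname{mult}_0Z$. Each component of $\psi^*\bar Z$ maps onto a component of $\bar Z$, so none lies in $x_0=0$. Hence $\psi^*\bar Z$ is the closure of $\phi^*Z$. ∎

We can now prove Gaffney's formula.

**Theorem (1.4)** *Let $f$ be a germ of type $D(q,p)$ on $\mathbf C^n$, with $p\ge 1$. Then*
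$$\lambda^{q-i}(f)=2^i\binom pi\quad(0\le i\le p),\qquad\qquad \lambda^{q-i}(f)=0\quad(p<i\le q).$$

**Proof.** Since $S$ has codimension $c$, we have $\Lambda_j=0$ for $j<c$. So $\Gamma_c+\Lambda_c$ is the cycle of the complete intersection defined by the ideal $(g_1,\dots,g_c)$.

Use the coordinates of Lemma 1.2. For $j\ge c$, the cycles $\Gamma_j$ and $\Lambda_j$ lie in $V(Xy,z)$, on which $g_{c+i}=Q_i$. Regarded as cycles on $\{z=0\}=\mathbf C^q\times\mathbf C^p$, they satisfy
$$\Gamma_c+\Lambda_c=[V(Xy)],\qquad \Gamma_{c+i}+\Lambda_{c+i}=\Gamma_{c+i-1}\cdot V(Q_i)\quad(1\le i\le p).\tag{$*$}$$

All of $Q_1,\dots,Q_p$ vanish on $\Gamma_{c+p}$, so this cycle is supported in $S$. By definition it has no component in $S$, so $\Gamma_{c+p}=0$. All later cycles are then zero, which proves the assertion for $i>p$.

Now $V(Xy)$ is a complete intersection of $p$ hypersurfaces of bidegree $(1,1)$, and each $Q_i$ has bidegree $(0,2)$. By Lemma 1.3(a) and induction, all the cycles in $(*)$ are bihomogeneous. The cycle $\Lambda_{c+i}$ lies in $\mathbf C^q\times0$ and has dimension $q-i$. Put $d_i=\deg_m\Gamma_{c+i}$ and apply $\deg_m$ to $(*)$. Lemma 1.3 gives
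$$d_0+\lambda^q=(m+1)^p,\qquad d_i+m^i\lambda^{q-i}=2d_{i-1}\quad(1\le i\le p).$$
Divide the equation with index $i$ by $2^i$ and add all $p+1$ equations. Since $d_p=0$, the $d_i$ cancel, leaving
$$\sum_{i=0}^p (m/2)^i\,\lambda^{q-i}=(m+1)^p .$$
This holds for every integer $m\ge1$, and the Lê numbers do not depend on $m$. So it is an identity of polynomials in $m$, and the coefficient of $m^i$ gives $\lambda^{q-i}=2^i\binom pi$. ∎

Theorem 1.4 says that
$$\sum_i\lambda^{q-i}(f)\,t^i=(1+2t)^p .$$
Two general results of Massey [9] provide checks. Setting $t=-1$ gives $\sum_j(-1)^{n-1-j}\lambda^j=(-1)^{n+p-q-1}$, the reduced Euler characteristic of the sphere in Theorem 1.1. When $k=0$, setting $t=1/2$ gives $\sum_j2^j\lambda^j=2^n$, the Plücker formula for a cubic form.
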